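\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{chngcntr}
\counterwithin{section}{part}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spann}{span}

\begin{document}
\title[Indecomposability modulo a Banach space]{Tree spaces that are hereditarily indecomposable modulo a given Banach space}
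\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Banach space $U$ with a basis and no copy of $C[0,1]$ we construct a space that is hereditarily indecomposable modulo $U$. It embeds in no finite power of $U$, each subspace with this property contains a complemented copy of $U$, and no two such subspaces form a direct sum. Their duals can all be made to contain a complemented copy of $Z^*$, for any prescribed separable $Z$ not containing $\ell_1$. For $U=\ell_2$ this gives a non-Hilbertian $\ell_2$-saturated space in which every subspace with separable dual is Hilbertian and complemented. The construction also yields a space in which the dual of every infinite dimensional subspace fails the approximation property.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A Banach space is hereditarily indecomposable (HI) if no two of its subspaces form a topological direct sum \cite{GM}. Here and below, spaces are real and subspaces are closed and infinite dimensional, unless otherwise stated. An HI space contains none of the classical spaces. Our aim is to show that the same rigidity can be imposed \emph{modulo} a prescribed space with a basis, classical or not, which is then present in every subspace to which the rigidity applies.

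\begin{mainthm}\label{thmA}
Let $U$ be an infinite dimensional Banach space with a Schauder basis that does not contain $C[0,1]$, and let $Z$ be a separable Banach space that does not contain $\ell_1$. There is a Banach space $X$ with a basis, which embeds in no finite power $U^n$, such that the following hold whenever $Y$ and $Y'$ are subspaces of $X$ that embed in no finite power of $U$.
\begin{enumerate}
\item $Y$ contains a copy of $U$ that is complemented in $X$.
\item There is a surjection $q:Y\to Z$ with $q^*(Z^*)$ complemented in $Y^*$.
\item $\dist(S_Y,S_{Y'})=0$.
\end{enumerate}
\end{mainthm}

The exclusion of $C[0,1]$ is necessary, since that space is universal. If $U$ does not contain $\ell_1$, the condition on $Z$ is necessary as well. Indeed, (3) then rules out $\ell_1$ as a subspace of $X$, and hence of any quotient of $X$.

The case $U=\ell_2$ is the origin of the problem. In their work on Johnson's problem and the ergodic conjecture, W.~Cuellar Carrera, N.~de Rancourt and V.~Ferenczi \cite{CRF} called a non-Hilbertian space \emph{$d_2$-HI} if no two of its non-Hilbertian subspaces form a direct sum. They asked whether such a space can be $\ell_2$-saturated. S.~A.~Argyros, A.~Manoussakis and P.~Motakis \cite{AMM} announced a reflexive example $\mc X_{eh}$, whose construction has not, to our knowledge, appeared. As models for it they studied two variants, $JT_{2,p}$ and $JT_G$, of the James Tree space $JT$ \cite{J}. In these, a subspace is either Hilbertian and complemented, or contains $\ell_p$, respectively $c_0$. The next theorem shows that the gap between the two kinds of subspaces can be much wider, even when the space is $\ell_2$-saturated.

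\begin{mainthm}\label{thmB}
Let $Z$ be a separable Banach space not containing $\ell_1$. There is an $\ell_2$-saturated $d_2$-HI space $X$ with a basis in which every Hilbertian subspace is complemented and every other subspace has $Z$ as a quotient. Moreover, for a subspace $Y$ of $X$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $Y$ is Hilbertian.
\item $Y^*$ is separable.
\item $Y^*$ has the approximation property.
\item $Y$ has finite cotype.
\item $Y$ has an unconditional basis.
\item $Y\oplus Y$ embeds in $X$.
\end{enumerate}
\end{mainthm}

Thus, away from its Hilbertian subspaces, $X$ behaves like the Gowers Tree space \cite{G}, all of whose subspaces have non-separable dual. In particular it is not reflexive, and it is not the space $\mc X_{eh}$.

Every infinite dimensional Banach space has a subspace with a basis, and so with the approximation property. J.~Lindenstrauss \cite{L} showed that the dual of a space with a basis can fail this property if any space does. When $U$ is left out of our construction, the failure becomes hereditary.

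\begin{mainthm}\label{thmC}
For every separable Banach space $Z$ not containing $\ell_1$ there is an HI space with a basis such that $Z^*$ is isomorphic to a complemented subspace of the dual of each of its subspaces. In particular, there is a Banach space in which the dual of every infinite dimensional subspace fails the approximation property.
\end{mainthm}

Let us recall the closest earlier results. S.~A.~Argyros and A.~Tolias \cite{AT} proved that each separable $Z$ without $\ell_1$ is a quotient of an HI space, with $Z^*$ complemented in the dual of that space. S.~A.~Argyros and Th.~Raikoftsalis \cite{AR} represented every separable reflexive space as a quotient of an $\ell_p$-saturated space and of a $c_0$-saturated space; see also \cite{Le,Ga}. Corollary~\ref{classical} gives such representations for all separable spaces without $\ell_1$. S.~A.~Argyros and G.~Petsoulas \cite{AP} constructed a $c_0$-saturated space whose complemented subspaces either embed in $c_0$ or contain the whole space, with one summand of each kind in every decomposition. These theorems concern the whole space or its complemented subspaces, whereas ours concern all subspaces. For hereditary results on the duals of Gowers Tree type spaces we refer to \cite{AAT}.

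We now describe the construction and its sources. Each branch $\sigma$ of a tree on $\N$ carries an operator $T_\sigma$ on $X$. On some branches, called rigid, it takes values in $U$ and has a right inverse $L_\sigma$. On the others it takes values in a $c_0$-saturated space that maps onto $Z$. A subspace is called small if finitely many of these operators norm it, up to finite codimension. This way of recognizing the tame subspaces is taken from \cite{AMM}. The norm is a vector valued relative of the norm in \cite{G}, with weighted functionals as in \cite{S} and a coding as in \cite{MR,GM}. Weighted functionals alternate with coordinate functionals, as in the method of attractors \cite{AAT}. This draws the range of some $L_\sigma$ close to any subspace that is not small.

The usual saturation gives lower estimates for all block sequences, which excludes spaces such as $U=c_0$. We admit a weighted functional only when it is small on a set $\mc K$ built in advance from the maps $L_\sigma$. Saturation under constraints goes back to \cite{OS}, and an extension that preserves the norm along the segments of a tree occurs in \cite{AR}. The main point here is that our constraint does not obstruct lower estimates in subspaces that are not small. We prove this by a version of the argument of I.~Amemiya and T.~Ito \cite{AI}, applied along an ultrafilter to vectors and functionals simultaneously.

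The first part of the paper contains the definition of $X$ and the norm estimates. The second describes the subspaces of $X$ and proves the three theorems.

\part{The space $X$}

This part has four sections. In the first we replace $Z$ by a $c_0$-saturated space that maps onto it, and in the second we define $X$. The third contains the Amemiya--Ito type result, Proposition~\ref{selection}. In the fourth we use it to find vectors of every weight near any subspace that is not small.

\section{A $c_0$-saturated cover of $Z$}

\begin{notation}
Elements of $c_{00}$ serve both as vectors and as functionals. For an interval $I$ of $\N$, $Ix$ is the restriction of $x$ to $I$, and $\ran x$ is the smallest interval containing $\supp x$. The relations $x<y$ and $x>m$ refer to supports. A norm, or a basis, is bimonotone if $\norm{Ix}\le\norm x$ for all intervals $I$. Given vectors $(x_k)$ and a finite set $A$, we write $x_A=\sum_{k\in A}x_k$. For standard facts on bases and strictly singular operators see \cite{LT}.
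\end{notation}

We shall twice use Bourgain's index theorem \cite{B}. Let $(w_k)$ be a basic sequence, let $C\ge1$, and let $V$ be a separable space that does not contain the closed span of $(w_k)$. Then the tree of finite sequences in $V$ that are $C$-equivalent to initial segments of $(w_k)$ is well founded and has countable height. We also use the Schreier families $\mc S_\xi$, $\xi<\omega_1$ \cite{AA}. Each is a compact, hereditary and spreading family of finite sets that contains the singletons and has height at least $\xi$.

\begin{proposition}\label{cover}
Let $Z$ be an infinite dimensional separable space not containing $\ell_1$. There exist
\begin{enumerate}
\item a $c_0$-saturated space $E_0$ with a normalized bimonotone basis $(b_n)$ and an operator $Q:E_0\to Z$ with $\norm Q\le1$,
\item finite dimensional spaces $Z_1\subset Z_2\subset\cdots$ with dense union in $Z$ and linear maps $R_d:Z_d\to\spann(b_n)$ such that $\norm{R_d}\le2$ and $QR_dz=z$.
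\end{enumerate}
\end{proposition}

\begin{proof}
By the index theorem there is $\xi<\omega_1$ such that no bounded sequence $(z_k)$ in $Z$ satisfies, for some $c>0$,
\begin{equation}\label{noell1}
\Big\|\sum_{k\in A}\lambda_kz_k\Big\|\ge c\sum_{k\in A}|\lambda_k|\quad\text{for all $A\in\mc S_\xi$ and all scalars $\lambda_k$}.
\end{equation}
Let $(\zeta_i)$ be linearly independent unit vectors with dense span in $Z$, and set $Z_d=\spann(\zeta_i)_{i\le d}$. Partition $\N$ into successive intervals $H_k$ with $\#H_k=k$. Write $(b_n)$ for the unit vectors of $c_{00}$ and put $Qb_n=\zeta_i$ when $n$ is the $i$-th element of some $H_k$. In the spirit of \cite{L,BHO}, let $E_0$ be the completion of $c_{00}$ under
\[
\norm y=\sup\Big\{\sum_l\norm{QI_ly}: I_1<\dots<I_r\text{ finite intervals},\ \{\min I_l:l\le r\}\in\mc S_\xi\Big\}.
\]
The basis is normalized and bimonotone, and $\norm Q\le1$.

Say that a family $(I_l)$ as above \emph{cuts} an interval $J$ if some $I_l$ meets $J$ without containing it. Then $J$ contains an endpoint of some $I_l$. The set of left endpoints and the set of right endpoints both belong to $\mc S_\xi$. So, for successive finite intervals $(J_k)$, the set of $k$ for which $J_k$ is cut belongs to
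\[
\mc M=\big\{\{k:J_k\cap(A\cup B)\neq\emptyset\}:A,B\in\mc S_\xi\big\},
\]
which is a compact hereditary family of finite sets.

Fix $d$. For $k\ge d$ let $R_{d,k}:Z_d\to E_0$ send $\zeta_i$ to the $i$-th basis vector indexed by $H_k$. The sum $\sum_l\norm{QI_lR_{d,k}z}$ is at most $\norm z$ if $H_k$ is not cut. It is always at most $C_d\norm z$, with $C_d$ independent of $k$. Take $J_k=H_k$. The functions $M\mapsto 1_M(k)$ form a weakly null sequence in $C(\mc M)$. Mazur's theorem therefore gives finitely many convex coefficients $(\lambda_k)_{k\ge d}$ with $\sum_{k\in M}\lambda_k\le1/C_d$ for all $M\in\mc M$. The map $R_d=\sum_k\lambda_kR_{d,k}$ satisfies (2).

If $Q$ were bounded below on a subspace, there would be a normalized block sequence $(y_k)$ on whose span it is bounded below. By the definition of the norm, $(y_k)$ would satisfy \eqref{noell1}, and then so would $(Qy_k)$. Hence $Q$ is strictly singular. Every subspace thus contains a sequence equivalent to a normalized block sequence $(y_k)$ with $\norm{Qy_k}\le4^{-k}$.

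Now take $J_k=\ran y_k$. The functionals $\phi=\sum_lz_l^*\circ Q\circ I_l$, with $\norm{z_l^*}\le1$ and $(I_l)$ as above, norm $E_0$. Put $\tilde\phi(k)=0$ if $J_k$ is not cut. Otherwise let $\tilde\phi(k)$ be $\phi(y_k)$ rounded towards zero to a multiple of $4^{-k}$. In both cases $|\tilde\phi(k)-\phi(y_k)|\le4^{-k}$. The pointwise closure $K$ of the sequences $\tilde\phi$ is compact. It is countable, since its members have supports in $\mc M$ and each coordinate takes finitely many values. Also
\[
\Big|\,\Big\|\sum\lambda_ky_k\Big\|-\max_{\gamma\in K}\Big|\sum\lambda_k\gamma(k)\Big|\,\Big|\le\frac13\max_k|\lambda_k|\le\frac13\Big\|\sum\lambda_ky_k\Big\|.
\]
So the closed span of $(y_k)$ embeds in $C(K)$. For countable compact $K$, every subspace of $C(K)$ contains $c_0$ \cite{PS}.
\end{proof}

\section{The definition of the norm of the space $X$}

It costs nothing to treat a whole tree of spaces in place of $U$, and this will be needed for Theorem~\ref{thmA}. The following notion is from \cite{AD}; compare the tree compatible norms of \cite{AMM}.

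\begin{definition}
Let $\mc R$ be a set of non-empty finite sequences of integers that is closed under non-empty initial segments and has no maximal element. We allow $\mc R=\emptyset$. A family $(u_\rho)_{\rho\in\mc R}$ of unit vectors in a Banach space $E_1$ is a \emph{Schauder tree basis} if $(u_{\beta|k})_k$ is a bimonotone basic sequence for every infinite branch $\beta$ of $\mc R$. The closed span of this sequence is denoted by $U_\beta$.
\end{definition}

Fix such a family, a space $Z$ as in Proposition~\ref{cover}, and its cover $E_0$. Set $E=E_0\oplus_\infty E_1$. Let $\theta_1=1/16$ and $\theta_{j+1}=\theta_j^2$, so that
\[
\sum_j\theta_j<\tfrac18,\qquad\sum_{j>m}\theta_j\le2\theta_m^2\le\theta_m.
\]
Starting with $n_0=1$, choose recursively $\delta_j\in(0,1/4]$ and integers $n_j>n_{j-1}$ with
\begin{equation}\label{param}
n_{j-1}^{\delta_j}\le2,\qquad n_j^{-\delta_j}\le\theta_j^2.
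\end{equation}
Partition $\N$ into successive intervals $G_k$ with $\#G_k=10^{10}4^k$.

\subsection{The tree}
A \emph{colour} is an element of the disjoint union of $\N$ and $\mc R$. The vector of the colour $n\in\N$ is $b_n$, and the vector of $\rho\in\mc R$ is $u_\rho$. An infinite sequence of colours $(\kappa_n)$ is \emph{free} if all its terms lie in $\N$. It is \emph{rigid of type $\beta$} if $\kappa_n=\beta|k$ whenever $n\in G_k$. Initial segments of free or rigid sequences are called permitted.

To each integer $t\ge2$ we assign a parent $t^-<t$, a colour, and a rational $\varphi_t\in c_{00}$ supported in the open interval $(t^-,t)$. This makes $\N$ a tree with root $1$, whose order we denote by $\prec$. We require two properties.
\begin{enumerate}[label=(T\arabic*)]
\item The colours along the path from the root to any node form a permitted sequence.
\item Suppose that $\varphi>j$ is rational and that the colour $\kappa$ extends the colour sequence of the node $j$ to a permitted one. Then infinitely many $t$ have parent $j$, colour $\kappa$ and $\varphi_t=\varphi$.
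\end{enumerate}
To achieve this, list all triples $(j,\varphi,\kappa)$ so that each occurs infinitely often. Give $t$ the $t$-th triple if $j<t$, $\supp\varphi\subset(j,t)$ and (T1) is respected. Otherwise give it $(1,0,1)$. We denote by $z_t\in S_E$ the vector of the colour of $t$.

A branch $\sigma=\{1=t_0\prec t_1\prec\cdots\}$ is free or rigid according to its colours. A \emph{segment} is a finite set $\{t:t'\preceq t\preceq t''\}$ not containing the root. The \emph{$m$-trace} of $\sigma$ is $\sigma\cap[1,m]$. A trace is determined by its last node, so there are at most $m$ different $m$-traces. Branches that share a node greater than $m$ have the same $m$-trace.

A finite family of segments is \emph{admissible} if their first nodes are pairwise incomparable and have pairwise distinct parents. Empty segments are ignored.

\begin{remark}\label{adm}
Let $(s_i)$ be admissible.

i) A branch meets at most one $s_i$.

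ii) The map $t\mapsto t^-$ is injective on $\bigcup_is_i$. Indeed, suppose nodes of two different segments have the same parent. They are not both first nodes, so the parent lies in one of the two segments, contrary to i). It follows that subsegments $s_i'\subset s_i$ again form an admissible family.

iii) If branches $\sigma_i$ have distinct $m$-traces, then any segments $s_i'\subset\sigma_i\cap(m,\infty)$ form an admissible family. Comparable first nodes, or equal parents, would force equal traces.
\end{remark}

For a rigid branch $\sigma=\{t_n\}$ of type $\beta$, define a linear map $L_\sigma$ on $\spann(u_{\beta|k})_k$ by
\[
L_\sigma u_{\beta|k}=\frac1{\#G_k}\sum_{n\in G_k}e_{t_n}.
\]
For free $\sigma$ put $L_\sigma=0$. Let $\mc K$ consist of $0$ and all vectors
\begin{equation}\label{defK}
v=I\sum_{i=1}^dL_{\sigma_i}w_i,\qquad I=(m,M],\quad\sum_i\norm{w_i}^4\le1,
\end{equation}
where $m\ge1$ and $\sigma_1,\dots,\sigma_d$ are rigid branches with distinct $m$-traces. The set $\mc K$ is closed under restrictions to intervals. The vectors $IL_{\sigma_i}w_i$ have disjoint supports, and $\norm{L_\sigma w}_{\ell_4}^4\le\norm w^4\sum_k(\#G_k)^{-3}$. Hence $\norm v_{\ell_4}\le1$ for $v\in\mc K$.

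\subsection{The norm}
For a bimonotone norm $p$ on $c_{00}$, with dual norm $p^*$, let $W_j(p)$ consist of $0$ and all rational $f\in c_{00}$ with $f>j$ such that
\begin{enumerate}[label=(W\arabic*)]
\item $f=g_1+\dots+g_d$, where $d\le n_j$, $g_1<\dots<g_d$ and $\sum_lp^*(g_l)^2<\theta_j^2$,
\item $|f(v)|\le\theta_j$ for every $v\in\mc K$.
\end{enumerate}
This set is symmetric, is closed under restrictions to intervals, and increases with $p$.

We define bimonotone norms $p_1\le p_2\le\cdots$ and functionals $f_2,f_3,\dots$ recursively. Let $p_1$ be the $\ell_4$-norm. For $t\ge2$, put $f_t=\varphi_t$ if $\varphi_t\in W_{t^-}(p_{t-1})$, and $f_t=0$ otherwise. For a segment $s$ whose functionals have been defined, put
\[
T_sx=\sum_{t\in s}\big(x(t)+f_t(x)\big)z_t\in E.
\]
Then set
\[
p_t(x)=\max\Big\{p_{t-1}(x),\ \sup_j\sup_{f\in W_j(p_{t-1})}f(x),\ \sup\Big(\sum_i\norm{T_{s_i}Ix}^4\Big)^{1/4}\Big\}.
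\]
The last supremum is over intervals $I$ and admissible families of segments contained in $[2,t]$. If $p_{t-1}(e_n)\le2$, then $|f(e_n)|\le2\theta_j$ for $f\in W_j(p_{t-1})$, and Remark~\ref{adm} ii) gives $p_t(e_n)\le2$. So the following limit is finite.

\begin{definition}
The space $X$ is the completion of $c_{00}$ under $\norm x=\lim_tp_t(x)$.
\end{definition}

The basis $(e_n)$ is bimonotone and $1\le\norm{e_n}\le2$. Put $W_j=W_j(\norm\cdot)$ and $\norm x_j=\sup_{f\in W_j}f(x)$. For $g\in c_{00}$ we have $p_t^*(g)\to\norm g$, because these norms are computed on the finite dimensional space of vectors supported in $\ran g$. The inequality in (W1) is strict, so $W_j=\bigcup_tW_j(p_t)$. Consequently
\begin{equation}\label{implicit}
\norm x=\max\Big\{\norm x_{\ell_4},\ \sup_j\norm x_j,\ \sup\Big(\sum_i\norm{T_{s_i}Ix}^4\Big)^{1/4}\Big\},
\end{equation}
where the last supremum is over all intervals and all admissible families. We record three further consequences.

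\begin{remark}\label{basic}
i) Each $f_t$ belongs to $W_{t^-}$ and is supported in $(t^-,t)$. Conversely, given a node $j$, a functional $f\in W_j$ and a permitted next colour, (T2) provides arbitrarily large $t$ of that colour with $t^-=j$ and $f_t=f$.

ii) Suppose a real $f>j$ satisfies (W2), and satisfies (W1) for the norm of $X$ with $\le$ in place of $<$. Then $f(x)\le\norm x_j$ for all $x$. To see this, shrink $f$ slightly and approximate it by a rational functional with the same support.

iii) For every branch $\sigma=\{t_n\}$, the formula $T_\sigma x=\sum_{n\ge1}(x(t_n)+f_{t_n}(x))z_{t_n}$ defines an operator on $X$ of norm at most $1$. It takes values in $E_0$ if $\sigma$ is free, and in $U_\beta$ if $\sigma$ is rigid of type $\beta$.
\end{remark}

\begin{lemma}\label{rigid}
We have $\norm v\le2$ for all $v\in\mc K$. For rigid $\sigma$ of type $\beta$, the map $L_\sigma$ extends to $U_\beta$ with $\norm{L_\sigma}\le2$, and $T_\sigma L_\sigma$ is the identity. If $g\in c_{00}$, $g>m$, and $\sigma_1,\dots,\sigma_d$ have distinct $m$-traces, then
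\begin{equation}\label{dualK}
\Big(\sum_i\norm{L_{\sigma_i}^*g}^{4/3}\Big)^{3/4}\le2\norm g.
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be as in \eqref{defK}. We have $\norm v_{\ell_4}\le1$, and $\norm v_j\le\theta_j$ by (W2). Since $\mc K$ is closed under restrictions, it remains to estimate $(\sum_l\norm{T_{s_l}v}^4)^{1/4}$ for admissible $(s_l)$. By Remark~\ref{adm} ii), the terms $f_t(v)z_t$ contribute at most $\sum_j\theta_j$ in total.

Each $s_l$ meets at most one of the sets $\sigma_i\cap I$, and each of these sets meets at most one $s_l$. When they meet, $\sum_{t\in s_l}v(t)z_t$ is an interval restriction of $w_i$ with its two end coordinates multiplied by numbers in $[0,1]$. It is therefore a convex combination of interval restrictions of $w_i$, and has norm at most $\norm{w_i}$. Hence $\norm v\le2$.

This gives $\norm{L_\sigma}\le2$, on taking $m=d=1$, and it gives \eqref{dualK} by duality. Finally, $f_t$ is supported off $\sigma$ when $t\in\sigma$, so $T_\sigma L_\sigma u_{\beta|k}=u_{\beta|k}$.
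\end{proof}

\subsection{Auxiliary norms}
For $m\ge0$ and a segment $s$ put
\[
T_s^mx=\sum_{t\in s}x(t)z_t+\sum_{t\in s,\ t^->m}f_t(x)z_t.
\]
Define $T_\sigma^m$ in the same way for a branch, omitting the root. Let $\norm x_{>m}$ be the right side of \eqref{implicit} with $T_{s_i}^m$ in place of $T_{s_i}$ and with $j$ restricted to $j>m$. Then $\norm x_{>0}=\norm x$, and Remark~\ref{adm} ii) gives
\begin{equation}\label{split}
\norm x_{>k}\le\sum_{k<j\le m}\norm x_j+\norm x_{>m}\qquad(0\le k\le m).
\end{equation}
Suppose $x>m$ and put $s'=\{t\in s:t^->m\}$. Then $T_s^mx$ differs from $T_{s'}x$ by at most one term $x(t)z_t$. Therefore
\begin{equation}\label{tail}
\norm x_{>m}\le2\norm x\qquad\text{if }x>m.
\end{equation}
Finally, let $|x|_n=\sup(\sum_{l\le n}\norm{I_lx}^2)^{1/2}$, the supremum being over intervals $I_1<\dots<I_n$. Then $\norm x\le|x|_n\le|x|_{n+1}$, and by (W1)
\begin{equation}\label{weight}
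\norm x_j\le\theta_j|x|_{n_j}.
\end{equation}

\begin{lemma}\label{cut}
Let the vectors $x_k$ be supported in successive finite intervals $J_k$, let $A$ be a non-empty finite interval, and let $n\in\N$. There are disjoint, possibly empty, subintervals $A_1,\dots,A_n$ of $A$ such that
\[
|x_A|_n\le\Big(\sum_l\norm{x_{A_l}}^2\Big)^{1/2}+2\min\Big\{\sqrt n\max_{k\in A}\norm{x_k},\ \Big(\sum_{k\in A}|x_k|_n^2\Big)^{1/2}\Big\}.
\]
\end{lemma}

\begin{proof}
Let $(I_l)$ attain $|x_A|_n$ and put $A_l=\{k\in A:J_k\subset I_l\}$. Then $I_lx_A$ is the sum of $x_{A_l}$, a left end piece and a right end piece. Each end piece is zero or of the form $I_lx_k$. The $\ell_2$-sum over $l$ of the norms of the left pieces is bounded by either term of the minimum, and so is that of the right pieces.
\end{proof}

\section{An Amemiya--Ito type lemma}

\begin{definition}
A set $\mc F\subset c_{00}\cap S_X$ is \emph{null} if, for every finite set $F$ of branches, every $m$ and every $\e>0$, it contains some $x>m$ with $\norm{T_\sigma x}<\e$ for all $\sigma\in F$.
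\end{definition}

This section is devoted to the following result. Its first assertion says that (W2) does not destroy the lower estimates on null sets. The second controls the action of the branches.

\begin{proposition}\label{selection}
Let $(\mc F_m)_m$ be null sets, let $m_0\ge h\ge1$, and put $N=n_h$. There are integers $m_0\le m_1<M_1\le m_2<\dots\le m_N<M_N$ and vectors $x_k\in\mc F_{m_k}$ supported in $(m_k,M_k]$ such that
\begin{enumerate}[label=(\roman*)]
\item $\norm{x_1+\dots+x_N}_h\ge\theta_h\sqrt N/6$,
\item for every admissible family $(s_i)$ and every $A\subset[1,N]$,
\[
\Big(\sum_i\Big(\sum_{k\in A}\norm{T_{s_i}^{m_k}x_k}\Big)^4\Big)^{1/4}\le5(\#A)^{1/4}.
\]
\end{enumerate}
\end{proposition}

We need two lemmas. Let $\Omega$ be the set of quadruples $a=(x_a,g_a,m_a,M_a)$ such that $x_a\in\mc F_{m_a}$, both $x_a$ and the functional $g_a$ are supported in $(m_a,M_a]$, $\norm{g_a}\le3$, and $g_a(x_a)\ge1/2$. For a branch $\sigma$ put
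\begin{align*}
\psi_a(\sigma)&=\max\big\{\norm{T_\sigma^{m_a}x_a},\ \norm{L_\sigma^*g_a}\big\},\\
\Psi_a(\sigma)&=\max\big\{\sup\nolimits_{s\subset\sigma}\norm{T_s^{m_a}x_a},\ \norm{L_\sigma^*g_a}\big\}.
\end{align*}

\begin{lemma}\label{ultra}
There is an ultrafilter on $\Omega$ along which $m_a\to\infty$ and $\psi_a(\sigma)\to0$ for every branch $\sigma$.
\end{lemma}

\begin{proof}
Given $m$, a non-empty finite set $F$ of branches and $\e>0$, it suffices to find $a\in\Omega$ with $m_a=m$ and $\psi_a<\e$ on $F$. Choose $m'\ge m$ such that $2\theta_{m'}<\e$ and the members of $F$ have distinct $m'$-traces. Take $x\in\mc F_m$ with $x>m'$ and
\[
\norm{T_\sigma x}<\min\{\e,1/(4\#F)\}\qquad(\sigma\in F).
\]
We may take the support of $x$ as far out as we wish. In particular we may assume that $T_\sigma^mx=T_\sigma x$ for $\sigma\in F$.

Let $g_0$ be a functional of norm one, supported in $\ran x$, with $g_0(x)=1$. Let $F'$ be the set of rigid members of $F$, and put
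\[
w_\sigma^*=L_\sigma^*g_0,\qquad g=g_0-\sum_{\sigma\in F'}w_\sigma^*\circ T_\sigma.
\]
The functional $w_\sigma^*$ vanishes on $u_{\beta|k}$ unless the support of $L_\sigma u_{\beta|k}$ meets $\ran x$. So, if $x$ is far enough out, then $w_\sigma^*\circ T_\sigma=w_\sigma^*\circ T_{s_\sigma}$ for a segment $s_\sigma\subset\sigma$ all of whose nodes have parents greater than $m'$. Thus $g$ is finitely supported and $g>m'$. The family $(s_\sigma)$ is admissible by Remark~\ref{adm} iii). Hence \eqref{implicit}, \eqref{dualK} and H\"older's inequality give $\norm g\le3$. Since $\norm{w_\sigma^*}\le2$, we also have $g(x)\ge1/2$.

Let $\tau\in F'$ and let $w$ be a finitely supported vector in the domain of $L_\tau$ with $\norm w\le1$. Since $T_\tau L_\tau w=w$,
\[
g(L_\tau w)=-\sum_{\sigma\in F'\setminus\{\tau\}}w_\sigma^*(T_{s_\sigma}L_\tau w).
\]
The vector $L_\tau w$ lies in $\mc K$ and vanishes on these segments. So (W2) gives $|g(L_\tau w)|\le2\sum_{j>m'}\theta_j\le2\theta_{m'}$. We may take $a=(x,g,m,M)$ for any large $M$.
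\end{proof}

Fix such an ultrafilter. All limits over $\Omega$, and the words ``almost all'', refer to it. Put
\[
\Delta(a,a')=\sup_\sigma\min\{\psi_a(\sigma),\Psi_{a'}(\sigma)\}.
\]

\begin{lemma}\label{AI}
$\lim_a\lim_{a'}\Delta(a,a')=0$.
\end{lemma}

\begin{proof}
We use two properties of $\psi_a$. First, $\psi_a(\sigma)=0$ if $\sigma$ misses $(m_a,M_a]$. Second, $\psi_a(\sigma)=\psi_a(\tau)$ if $\sigma$ and $\tau$ share a node greater than $M_a$. For the term $\norm{T_\sigma^{m_a}x_a}$, both follow from $\supp f_t\subset(t^-,t)$. For $\norm{L_\sigma^*g_a}$ the first is clear. For the second we may assume that both branches are rigid. Then $L_\sigma^*g_a$ and $L_\tau^*g_a$ agree on a common initial part of the two bases and vanish on the remaining basis vectors. Their norms agree because the bases are monotone.

Fix $\e>0$. By Remark~\ref{adm} iii), \eqref{tail} and \eqref{dualK}, the branches with $\Psi_{a'}(\sigma)>\e$ have at most $(2/\e)^4+(6/\e)^{4/3}$ different $m_{a'}$-traces. So there is $d$, independent of $a'$, and there are $m_{a'}$-traces $c_1(a'),\dots,c_d(a')$ that include all of these. Fix $i\le d$ and put
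\[
c=\{t:t\in c_i(a')\text{ for almost all }a'\}.
\]
This is a chain, and it is closed under taking parents.

Suppose $c$ is infinite. Then it is a branch, so $\psi_a(c)\le\e$ for almost all $a$. Given such an $a$, for almost all $a'$ the trace $c_i(a')$ contains a node of $c$ greater than $M_a$. Then $\psi_a(\sigma)\le\e$ for every $\sigma$ with $m_{a'}$-trace $c_i(a')$.

Suppose $c$ is finite. Then $c\subset[1,m_a]$ for almost all $a$. Given such an $a$, for almost all $a'$ we have $m_{a'}\ge M_a$ and $c_i(a')\cap(m_a,M_a]=\emptyset$. Then $\psi_a(\sigma)=0$ for every $\sigma$ with $m_{a'}$-trace $c_i(a')$.

As there are only $d$ values of $i$, the iterated limit is at most $\e$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{selection}]
For an $m$-trace $c$ put
\[
\nu_a(m,c)=\sup\{\norm{L_\sigma^*g_a}:\sigma\cap[1,m]=c\},\qquad\nu(m,c)=\lim_a\nu_a(m,c).
\]
By \eqref{dualK}, $(\sum_c\nu(m,c)^{4/3})^{3/4}\le6$ for each $m$. We choose $a_l=(x_l,g_l,m_l,M_l)$ for $l=1,\dots,N$, and write $\e_l=1/(N^2M_l)$. Take any $a_1$ with $m_1\ge m_0$. For $l\ge2$ choose $a_l$ with $m_l\ge M_{l-1}$ such that
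\begin{enumerate}[label=(\alph*)]
\item $\lim_{a'}\Delta(a_l,a')<\e_{l-1}$,
\item $\Delta(a_k,a_l)<\e_{k-1}$ for $2\le k<l$,
\item $\nu_{a_l}(m,c)\le\nu(m,c)+\e_{l-1}$ for all $m\le M_{l-1}$ and all $m$-traces $c$.
\end{enumerate}
Almost all elements of $\Omega$ qualify, by Lemma~\ref{AI} and the earlier instances of (a). From (b) we obtain, for every branch $\sigma$,
\begin{equation}\label{one}
\min\{\psi_{a_l}(\sigma),\Psi_{a_{l'}}(\sigma)\}\le\e_k\qquad(1\le k<l<l'\le N).
\end{equation}

(i) Let $v$ be as in \eqref{defK}, and let $c_i$ be the $m$-trace of $\sigma_i$. We estimate $\sum_l|g_l(v)|$. Only those $l$ for which $(m_l,M_l]$ meets $I$ matter. If $k$ is the first of them, then $d\le m<M_k$. The first and the last of them contribute at most $6$ each. For the others we have $(m_l,M_l]\subset I$.

By \eqref{one}, for each $i$ at most one $l>k$ has $\norm{L_{\sigma_i}^*g_l}>\e_k$. By (c), that term is at most $\nu(m,c_i)+\e_k$. The remaining indices therefore contribute at most
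\[
\sum_{i\le d}\norm{w_i}\sum_{l>k}\norm{L_{\sigma_i}^*g_l}\le\sum_{i\le d}\norm{w_i}\big(\nu(m,c_i)+N\e_k\big)\le6+1.
\]
So $\sum_l|g_l(v)|\le19\le3\sqrt N$ on $\mc K$. Remark~\ref{basic} ii) now applies to $f=\frac{\theta_h}{3\sqrt N}\sum_lg_l$, and $f(x_1+\dots+x_N)\ge\theta_h\sqrt N/6$.

(ii) We may assume $A\neq\emptyset$. Put $\alpha_{ik}=\norm{T_{s_i}^{m_k}x_k}$. By \eqref{tail}, $\sum_i\alpha_{ik}^4\le16$. Let $k(i)$ be the least $k$ such that the parent of the first node of $s_i$ is at most $M_k$. Then $\alpha_{ik}=0$ for $k<k(i)$. If there is no such $k$, all $\alpha_{ik}$ vanish and we discard $s_i$. Since these parents are distinct, at most $M_k$ indices $i$ have $k(i)=k$.

Let $\sigma$ be a branch containing $s_i$, and suppose that $k(i)<l<l'$ and $\alpha_{il'}\ne0$. The nodes of $\sigma$ preceding $s_i$ are at most $m_l$. Those following $s_i$ have parents greater than $M_l$. Hence $T_{s_i}^{m_l}x_l=T_\sigma^{m_l}x_l$, and \eqref{one} gives $\min\{\alpha_{il},\alpha_{il'}\}\le\e_{k(i)}$. So at most one $l>k(i)$ has $\alpha_{il}>\e_{k(i)}$, and
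\[
\sum_{k\in A}\alpha_{ik}\le2\max_{k\in A}\alpha_{ik}+N\e_{k(i)}.
\]
The $\ell_4$-norm over $i$ of the right side is at most
\[
2(16\,\#A)^{1/4}+\sum_{k\le N}M_kN\e_k=4(\#A)^{1/4}+1.\qedhere
\]
\end{proof}

\section{Exact vectors}

\begin{definition}
A subspace $Y$ of $X$ is \emph{small} if there is a finite set $F$ of branches such that $T_F=(T_\sigma)_{\sigma\in F}$ is bounded below on a finite codimensional subspace of $Y$. Otherwise $Y$ is \emph{large}.
\end{definition}

The main result of this section is the following.

\begin{proposition}\label{exact}
Let $Y$ be large, $h\in\N$ and $\eta>0$. There are $y\in c_{00}$ with $y>h$ and $f\in W_h$ such that
\[
\dist(y,Y)<\eta,\qquad f(y)=1,\qquad|y|_{n_{h-1}}\le2000,\qquad\norm y_{>h}\le2000\,\theta_h.
\]
\end{proposition}

Suppose $n\le n_{h-1}$ and $r_1+\dots+r_n\le r$, with $r_l\ge0$. H\"older's inequality and \eqref{param} give
\begin{equation}\label{holder}
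\Big(\sum_lr_l^{1-2\delta_h}\Big)^{1/2}\le2r^{1/2-\delta_h},\qquad\min\{n,r\}^{1/2}\le2r^{1/2-\delta_h}.
\end{equation}
The next lemma supplies vectors that play the role of the $\ell_1$-averages of \cite{S,GM}.

\begin{lemma}\label{flat}
Let $Y$ be large, $n\in\N$ and $\eta>0$. The set of $x\in c_{00}\cap S_X$ with $\dist(x,Y)<\eta$ and $|x|_n\le4$ is null.
\end{lemma}

\begin{proof}
Fix $F$, $m$ and $\e$. Choose $h\ge m$ with $n_{h-1}\ge n$ and $6\sqrt n\,\theta_h<1$, and put $N=n_h$. Consider the set of $x\in c_{00}\cap S_X$ with $\dist(x,Y)<\eta/N$ and $\norm{T_\sigma x}<\e/N$ for all $\sigma\in F$. It is null. Indeed, no operator $T_{F'}$ is bounded below on the elements of $Y$ that vanish on a given initial interval, and such elements can be truncated and normalized. Proposition~\ref{selection} gives $m<x_1<\dots<x_N$ in this set with $\norm{x_{[1,N]}}\ge\theta_h\sqrt N/6$.

Let $\Gamma$ be the maximum of $\norm{x_A}/(\#A)^{1/2-\delta_h}$ over non-empty intervals $A\subset[1,N]$. By \eqref{param},
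\[
\Gamma\ge\theta_hN^{\delta_h}/6\ge1/(6\theta_h)>\sqrt n.
\]
If $A$ attains the maximum, Lemma~\ref{cut} and \eqref{holder} give
\[
|x_A|_n\le2\Gamma(\#A)^{1/2-\delta_h}+2\sqrt n\le4\norm{x_A}.
\]
Since $\norm{x_A}\ge1$, the vector $x=x_A/\norm{x_A}$ also satisfies $\dist(x,Y)<\eta$ and $\norm{T_\sigma x}<\e$ for $\sigma\in F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{exact}]
Put $N=n_h$ and choose $m\ge h$ with $4N\theta_m\le1$. By Lemma~\ref{flat}, we may apply Proposition~\ref{selection} with $m_0=m$ so as to obtain $x_1,\dots,x_N$ that also satisfy
\[
|x_k|_{n_{m_k}}\le4,\qquad\dist(x_k,Y)<\eta\,\theta_h/(7\sqrt N).
\]
By \eqref{weight}, $\norm{x_k}_j\le4\theta_j$ for $j\le m_k$. Below, $A$ ranges over the non-empty subintervals of $[1,N]$.

\emph{Claim 1.} $\norm{x_A}_{>m}\le10(\#A)^{1/4}$.

Clearly $\norm{x_A}_{\ell_4}\le(\#A)^{1/4}$. Let $j>m$. We have $\norm{x_k}_j=0$ if $M_k\le j$, and at most one $k$ has $m_k<j<M_k$. Hence $\norm{x_A}_j\le1+4N\theta_j\le2$.

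A restriction $Ix_A$ is the sum of some $x_B$, $B\subset A$, and at most two end pieces. By \eqref{tail}, each end piece has $\norm\cdot_{>m}$-norm at most $2$. For an admissible family $(s_i)$,
\[
\sum_{k\in B}\sum_i\norm{T_{s_i}^mx_k-T_{s_i}^{m_k}x_k}\le\sum_{k\in B}\ \sum_{m<j\le m_k}\norm{x_k}_j\le4N\theta_m\le1.
\]
Together with Proposition~\ref{selection}(ii), this gives
\[
\Big(\sum_i\norm{T_{s_i}^mIx_A}^4\Big)^{1/4}\le4+1+5(\#A)^{1/4},
\]
and the claim follows.

For $n\le n_m$, Lemma~\ref{cut} gives disjoint subintervals $A_1,\dots,A_n$ of $A$ with
\begin{equation}\label{cut2}
|x_A|_n\le\Big(\sum_l\norm{x_{A_l}}^2\Big)^{1/2}+8\min\{n,\#A\}^{1/2}.
\end{equation}

\emph{Claim 2.} $\norm{x_A}_j\le21\theta_j(\#A)^{1/2}$ for $j\le m$.

Let $\Gamma=\max_A\norm{x_A}/(\#A)^{1/2}$. By \eqref{weight} and \eqref{cut2}, $\norm{x_A}_j\le\theta_j(\Gamma+8)(\#A)^{1/2}$ for $j\le m$. Then \eqref{split} and Claim 1 give $\Gamma\le(\Gamma+8)/8+10$. So $\Gamma<13$, which proves the claim.

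Put $\omega(r)=r^{1/2-\delta_h}+\theta_hr^{1/2}$. The two claims and \eqref{split} give
\begin{equation}\label{high}
\norm{x_A}_{>h}\le10(\#A)^{1/4}+42\,\theta_h^2(\#A)^{1/2},\qquad\norm{x_A}_{>h-1}\le42\,\omega(\#A).
\end{equation}

\emph{Claim 3.} $|x_A|_{n_{h-1}}\le134\,\omega(\#A)$.

Let $\Gamma'=\max_A\norm{x_A}/\omega(\#A)$. By \eqref{cut2}, \eqref{holder} and Minkowski's inequality,
\[
|x_A|_{n_{h-1}}\le(2\Gamma'+16)\,\omega(\#A).
\]
By \eqref{split}, \eqref{weight} and \eqref{high}, $\norm{x_A}\le\frac18|x_A|_{n_{h-1}}+42\,\omega(\#A)$. Hence $\Gamma'\le\Gamma'/4+44$. So $\Gamma'<59$, which proves the claim.

Let $x=x_{[1,N]}$. By \eqref{param}, $\omega(N)\le2\theta_h\sqrt N$ and $N^{1/4}\le\theta_h^2\sqrt N$. Therefore
\[
|x|_{n_{h-1}}\le268\,\theta_h\sqrt N,\qquad\norm x_{>h}\le52\,\theta_h^2\sqrt N.
\]
By Proposition~\ref{selection}(i) there is $f\in W_h$ with $f(x)\ge\theta_h\sqrt N/7$. The vector $y=x/f(x)$ has the required properties.
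\end{proof}

\part{The subspaces of $X$}

This part has three sections. In the first we string exact vectors along a branch with prescribed colours and estimate their linear combinations. In the second we derive the description of all subspaces of $X$, Theorem~\ref{main}, using three different choices of colours. The third contains the proofs of Theorems~\ref{thmA}, \ref{thmB} and \ref{thmC}.

\section{Attracting a branch}

\begin{proposition}\label{attract}
Let $Y_1,Y_2,\dots$ be large subspaces, and let a free or rigid sequence of colours be given. There are a branch $\sigma=\{t_n\}$ with these colours and vectors $y_n\in Y_n$ such that $\norm{T_\sigma y_n-z_{t_n}}\le2^{-n}$ and, for all $(\lambda_n)\in c_{00}$,
\begin{align}
\Big\|\sum_n\lambda_n(y_n-e_{t_n})\Big\|&\le10^4\Big(\sum_n\lambda_n^2\Big)^{1/2},\label{att1}\\
\Big\|\sum_n\lambda_ny_n\Big\|&\le10^4\Big(\sum_n\lambda_n^2+\sup\sum_l\Big\|\sum_{n\in A_l}\lambda_nz_{t_n}\Big\|^2\Big)^{1/2}.\label{att2}
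\end{align}
The supremum is over families $(A_l)$ of disjoint intervals.
\end{proposition}

\begin{proof}
Start with $t_0=1$. Given $t_{n-1}$, apply Proposition~\ref{exact} to $Y_n$ with $h=t_{n-1}$ and $\eta=2^{-n}$, obtaining $y_n$ and $f$. By Remark~\ref{basic} i), there is a child $t_n>\max\supp y_n$ of $t_{n-1}$ with the prescribed colour and with $f_{t_n}=f$. Then $y_n$ is supported in $(t_{n-1},t_n)$ and $T_\sigma y_n=z_{t_n}$. We prove both inequalities for these vectors with the constant $9724$. Moving each $y_n$ into $Y_n$ by at most $2^{-n}$ then finishes the proof.

Let $\iota=1$ for \eqref{att1} and $\iota=0$ for \eqref{att2}. Fix a non-zero $(\lambda_n)\in c_{00}$ and put $x_n=\lambda_n(y_n-\iota e_{t_n})$. With $C=2002$ we have $\norm{x_n}\le C|\lambda_n|$, and $|x_n|_{n_j}\le C|\lambda_n|$ for $j<t_{n-1}$. For a finite interval $A$ define $V(A)\ge0$ by
\[
V(A)^2=\sum_{n\in A}\lambda_n^2+(1-\iota)\max\sum_l\Big\|\sum_{n\in A_l}\lambda_nz_{t_n}\Big\|^2.
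\]
The maximum is over families $(A_l)$ of disjoint subintervals of $A$. Every such family satisfies $\sum_lV(A_l)^2\le V(A)^2$. Let $\Gamma<\infty$ be the least constant such that $\norm{x_A}\le\Gamma V(A)$ for all $A$.

Put $A(j)=\{n\in A:t_{n-1}>j\}$, which is an interval. By \eqref{weight} and Lemma~\ref{cut},
\begin{equation}\label{low}
\norm{x_{A(j)}}_j\le\theta_j(\Gamma+2C)V(A).
\end{equation}
We have $\norm{x_n}_j=0$ if $t_n\le j$, and only one $n$ has $t_{n-1}\le j<t_n$. Hence
\begin{equation}\label{easy}
\norm{x_A}_j\le\big(\theta_j(\Gamma+2C)+C\big)V(A),\qquad\norm{x_A}_{\ell_4}\le CV(A).
\end{equation}

Now let $(s_i)$ be admissible and let $B\subset A$ be an interval. For any segment $s$,
\begin{align*}
T_sx_B={}&\sum_{t\in s}f_t(x_{B(t^-)})z_t
+\sum_{n\in B}\lambda_n\sum_{t\in s,\ t^-=t_{n-1}}\big(f_t(y_n)-\iota e_{t_n}(t)\big)z_t\\
&+\sum_{n\in B}\lambda_n\Big(T_s^{t_{n-1}}y_n-\iota\sum_{t\in s,\ t^-\ge t_{n-1}}f_t(e_{t_n})z_t\Big).
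\end{align*}
We take $s=s_i$ and bound the $\ell_4$-sum over $i$ of the norms of each of the three terms.

By Remark~\ref{adm} ii) and \eqref{low}, the first contributes at most $\frac18(\Gamma+2C)V(A)$.

For the second, let $B_i$ be the set of $n\in B$ such that $s_i$ contains a child of $t_{n-1}$. These sets are disjoint, again by Remark~\ref{adm} ii). If $n<n'$ belong to $B_i$, then the child of $t_{n-1}$ in $s_i$ precedes a child of $t_{n'-1}$. So it equals $t_n$, and $t_n,\dots,t_{n'-1}\in s_i$. Thus $B_i$ is an interval, and every $n\in B_i$ except the last contributes exactly $(1-\iota)\lambda_nz_{t_n}$. The last contributes a vector of norm at most $2001|\lambda_n|$. The second term therefore contributes at most $V(A)+2001V(A)=CV(A)$.

For the third we use $\norm{y_n}_{>t_{n-1}}\le2000\,\theta_{t_{n-1}}$ and $|f_t(e_{t_n})|\le2\theta_{t^-}$. It contributes at most $2004\sum_{n\in B}|\lambda_n|\theta_{t_{n-1}}\le CV(A)$.

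A restriction $Ix_A$ is the sum of some $x_B$ and at most two end pieces, each of norm at most $CV(A)$. Combining these estimates with \eqref{easy} and \eqref{implicit}, we get
\[
\Gamma\le\tfrac18(\Gamma+2C)+4C.
\]
Hence $\Gamma\le34C/7=9724$.
\end{proof}

\section{Small and large subspaces}

\begin{theorem}\label{main}
Let $(u_\rho)_{\rho\in\mc R}$ be a Schauder tree basis and let $Z$ be an infinite dimensional separable space not containing $\ell_1$. The associated space $X$ is large and has the following properties.
\begin{enumerate}
\item If $Y$ is small, then some operator from $X$ into a finite sum $U_{\beta_1}\oplus\dots\oplus U_{\beta_n}$ is bounded below on a finite codimensional subspace of $Y$. If $\mc R=\emptyset$, there are no small subspaces.
\item If $Y$ is large, then for every branch $\beta$ of $\mc R$ it contains a copy of $U_\beta$ that is complemented in $X$.
\item If $Y$ is large, there is a surjection $q:Y\to Z$ whose adjoint has a bounded left inverse.
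\item If $Y$ and $Y'$ are large, then $\dist(S_Y,S_{Y'})=0$.
\item There are vectors $(v_\rho)_{\rho\in\mc R}$ in $X$ such that $(v_{\beta|k})_k$ is $2$-equivalent to $(u_{\beta|k})_k$ for every $\beta$.
\end{enumerate}
\end{theorem}

For (1) we need to know that free branches play no role in small subspaces.

\begin{lemma}\label{singular}
If $\tau$ is a free branch, then $T_\tau$ is strictly singular.
\end{lemma}

\begin{proof}
Suppose not. Since $E_0$ is $c_0$-saturated, $T_\tau$ is bounded below on a copy of $c_0$. So there is a block sequence $(x_k)$, equivalent to the unit vector basis of $c_0$, with $\norm{T_\tau x_k}\ge c>0$. We may assume that a node of $\tau$ lies strictly between any two consecutive intervals $I_k=\ran x_k$. Choose $z_k^*\in S_{E_0^*}$ norming $T_\tau x_k$, and put $g_k=z_k^*\circ T_\tau\circ I_k$. Then $\norm{g_k}\le1$ and $g_k(x_k)\ge c$.

Every $v\in\mc K$ vanishes on $\tau$, because a rigid branch meets $\tau$ only at the root. For $t\in\tau$, the support of $f_t$ meets at most one $I_k$. Hence (W2) gives $\sum_k|g_k(v)|\le\sum_j\theta_j<1$. If $\#A=n_j$ and $x_A>j$, Remark~\ref{basic} ii) applies to $\theta_jn_j^{-1/2}\sum_{k\in A}g_k$. Thus $\norm{x_A}\ge c\,\theta_j\sqrt{n_j}\ge c/\theta_j$. This is impossible for large $j$.
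\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\sigma=\{t_n\}$ be a branch and let $t\ne t_1$ be a child of the root. Then $t_{n-1}<t<t_n$ for some $n$, and $\norm{T_\sigma e_t}\le2\theta_{t_{n-1}}$. So every $T_\sigma$ tends to zero on the seminormalized basic sequence $(e_t)_{t^-=1}$. It follows that $X$ is large.

(1) Let $F$ witness that $Y$ is small. By Lemma~\ref{singular}, replacing the free coordinates of $T_F$ by zero is a strictly singular perturbation. Such a perturbation preserves the property of having closed range and finite dimensional kernel \cite[Section 2.c]{LT}. So the rigid coordinates alone are bounded below on a finite codimensional subspace of $Y$.

(2) Apply Proposition~\ref{attract} with $Y_n=Y$ and the rigid sequence of type $\beta$. Put $w_k=(\#G_k)^{-1}\sum_{n\in G_k}y_n\in Y$. By \eqref{att1},
\[
\sum_k\norm{w_k-L_\sigma u_{\beta|k}}\le10^4\sum_k(\#G_k)^{-1/2}=\tfrac1{10}.
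\]
So $u_{\beta|k}\mapsto w_k$ defines an operator $S:U_\beta\to Y$ with $\norm{S-L_\sigma}\le1/10$. By Lemma~\ref{rigid}, $T_\sigma S$ is within $1/10$ of the identity of $U_\beta$. Hence $S$ is an embedding, and $S(T_\sigma S)^{-1}T_\sigma$ is a projection of $X$ onto its range.

(3) We use the repetition device of \cite{P}, followed by the usual compactness argument for local liftings, as in \cite{Jo}. Partition $\N$ into successive intervals $D_d$ with $\#D_d=d^2$. Let the free sequence $(\kappa_n)$ run $d$ times through $1,\dots,d$ on $D_d$, and apply Proposition~\ref{attract} with $Y_n=Y$. For $w=\sum_{i\le d}w(i)b_i$ put
\[
S_dw=\sum_{n\in D_d}\lambda_ny_n,\qquad\lambda_n=w(\kappa_n)/d.
\]
Then $\sum_n\lambda_n^2\le\norm w^2$ and $\norm{T_\sigma S_dw-w}\le\norm w/d$.

Let $(A_l)$ be disjoint non-empty subintervals of $D_d$, and suppose $A_l$ contains $r_l$ complete runs. Bimonotonicity gives
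\[
\Big\|\sum_{n\in A_l}\lambda_nb_{\kappa_n}\Big\|\le(r_l+2)\norm w/d.
\]
We have $\sum_lr_l\le d$, and there are at most $d^2$ intervals. So the $\ell_2$-sum of these norms is at most $3\norm w$, and \eqref{att2} gives $\norm{S_d}\le4\cdot10^4$.

Put $q=QT_\sigma|_Y$. Choose $k(d)\ge d$ with $R_dZ_d\subset\spann(b_i)_{i\le k(d)}$, and put $\Lambda_d=S_{k(d)}R_d:Z_d\to Y$. These maps are uniformly bounded, and $q\Lambda_dz\to z$ for $z\in\bigcup_dZ_d$. Take limits along a free ultrafilter on $\N$. The formula
\[
(Py^*)(z)=\lim_dy^*(\Lambda_dz)\qquad\Big(z\in\bigcup_dZ_d\Big)
\]
defines a bounded operator $P:Y^*\to Z^*$, and $Pq^*$ is the identity. In particular $q^*$ is bounded below, so $q$ is onto.

(4) Apply Proposition~\ref{attract} with the constant colour $1$, taking $Y_n=Y$ for odd $n$ and $Y_n=Y'$ for even $n$. Put $y=\sum_{k\le N}y_{2k-1}$ and $y'=\sum_{k\le N}y_{2k}$. Applying $T_\sigma$ shows that $\norm y,\norm{y'}\ge N-1$. By \eqref{att2}, $\norm{y-y'}\le2\cdot10^4\sqrt N$. Now normalize and let $N\to\infty$.

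(5) By (T2) we can choose, for each $\rho\in\mc R$ of length $k$, a node $t_\rho$ of level $\max G_k$ and colour $\rho$, so that $t_\rho\prec t_{\rho'}$ whenever $\rho'$ properly extends $\rho$. Let $v_\rho$ be the average of the vectors $e_t$ with $t\preceq t_\rho$ and level in $G_k$. For each $\beta$, the nodes $t_{\beta|k}$ lie on a rigid branch $\sigma$ of type $\beta$, and $v_{\beta|k}=L_\sigma u_{\beta|k}$. The assertion follows from Lemma~\ref{rigid}.
\end{proof}

\section{Hilbertian subspaces and subspaces of powers of $U$}

Assertion (3) of Theorem~\ref{main} implies that $q^*(Z^*)$ is complemented in $Y^*$, and it passes from $Z$ to its complemented subspaces. A finite direct sum of spaces without $\ell_1$ does not contain $\ell_1$. Throughout this section we may therefore replace the given $Z$ by
\[
Z\oplus JT\oplus c_0\oplus Z',
\]
where $Z'$ is a separable reflexive space without the approximation property \cite{E}. Recall that $JT$ is separable, does not contain $\ell_1$ and has non-separable dual \cite{J}.

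\begin{remark}\label{wild}
With this choice, the dual of a large subspace $Y$ contains complemented copies of $JT^*$, $(Z')^*$ and $\ell_1$. Hence $Y^*$ is non-separable and fails the approximation property. Also $Y^{**}$ contains $\ell_\infty$, so $Y$ does not have finite cotype.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thmA}]
After renorming, $U$ has a normalized bimonotone basis $(u_k)$. Let $(w_k)$ be a normalized bimonotone basis of a space $W$ isomorphic to $C[0,1]$.

No power $U^n$ contains $W$. Otherwise some coordinate of the embedding would be an operator $C[0,1]\to U$ whose adjoint has non-separable range. By Rosenthal's theorem \cite{R}, such an operator is bounded below on a copy of $C[0,1]$. The index theorem now gives a countable ordinal that bounds, for all $n,C\in\N$, the height of the tree of finite sequences in $U^n$ that are $C$-equivalent to initial segments of $(w_k)$. Choose a well founded tree $\mc R_0$ of non-empty finite sequences of integers whose height exceeds this ordinal.

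Form $\mc R$ by attaching an infinite chain above each maximal element of $\mc R_0$. In $E_1=W\oplus_\infty U$, assign $w_k$ to each element of $\mc R_0$ of length $k$, and assign $u_1,u_2,\dots$ along each attached chain. This is a Schauder tree basis. Every $U_\beta$ is the direct sum of $U$ and a finite dimensional space. Let $X$ be the associated space.

An embedding of $X$ in $U^n$, applied to the vectors $(v_\rho)_{\rho\in\mc R_0}$ of Theorem~\ref{main}(5), would map $\mc R_0$ monotonically into one of the trees above. So $X$ embeds in no $U^n$. By Theorem~\ref{main}(1), every small subspace embeds in a finite power of $U$. Subspaces that embed in no such power are therefore large, and assertions (2)--(4) of Theorem~\ref{main} apply to them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $\mc R$ be a single chain carrying the unit vector basis of $\ell_2$. If $Y$ is small, there is an operator $T$ from $X$ into a Hilbert space that is bounded below on a finite codimensional subspace $Y_0$ of $Y$. If $P$ is the orthogonal projection onto $TY_0$, then $(T|_{Y_0})^{-1}PT$ projects $X$ onto $Y_0$. So $Y_0$, and with it $Y$, is Hilbertian and complemented. By Remark~\ref{wild}, large subspaces are not Hilbertian. Thus the large subspaces are exactly the non-Hilbertian ones.

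By Theorem~\ref{main}, $X$ is non-Hilbertian, $\ell_2$-saturated and $d_2$-HI, and all its non-Hilbertian subspaces map onto $Z$. Condition (i) implies the other five. Each of (ii), (iii) and (iv) implies (i) by Remark~\ref{wild}. Since $X$ does not contain $\ell_1$, an unconditional basis of $Y$ is shrinking by James' theorem, so (v) implies (ii). Finally, (vi) implies (i) because $X$ is $d_2$-HI.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Take $\mc R=\emptyset$. By Theorem~\ref{main}(1), every subspace is large. The conclusions follow from assertions (3) and (4) of that theorem and from Remark~\ref{wild}.
\end{proof}

We conclude with the form that Theorem~\ref{thmA} takes for the classical spaces.

\begin{corollary}\label{classical}
Let $U$ be $c_0$, $\ell_p$ or $L_p[0,1]$, where $1\le p<\infty$, and let $Z$ be a separable space not containing $\ell_1$. There is a space $X$ with a basis that does not embed in $U$ and has the following properties.
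\begin{enumerate}
\item Every subspace that does not embed in $U$ contains a complemented copy of $U$ and has $Z$ as a quotient. No two such subspaces form a direct sum.
\item If $U^*$ is separable, a subspace embeds in $U$ if and only if it has separable dual. If $U\ne c_0$, a subspace embeds in $U$ if and only if it has finite cotype.
\item If $U$ is $c_0$ or $\ell_p$, then $X$ is $U$-saturated.
\end{enumerate}
\end{corollary}

\begin{proof}
These spaces have bases, are isomorphic to their squares, and do not contain $C[0,1]$. So (1) follows from Theorem~\ref{thmA}, and (2) from its proof and Remark~\ref{wild}. For (3), combine (1) with the fact that every subspace of $c_0$ or $\ell_p$ contains a copy of that space.
\end{proof}

\end{document}
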